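\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pro}{{\boldsymbol{\cdot}}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\AH}{\operatorname{AH}}

\begin{document}

\title{The Artin-Hasse exponential and $p$-adic vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geisser and Hesselholt identified the $p$-adic vanishing cycles of a
smooth scheme over a discrete valuation ring of mixed characteristic
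with the Frobenius fixed points of the absolute de~Rham-Witt complex
with log-poles. We give a short algebraic proof that uses neither
bases of this complex nor topological Hochschild homology. The proof
also removes the hypothesis on roots of unity.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an odd prime $p$ and a henselian discretely valued field $K$ of
characteristic $0$ whose residue field $k$ is perfect of characteristic
$p$. Write $\cO_K$ for the valuation ring, $\pi$ for a uniformizer, and
$e$ for the valuation of $p$. We consider a smooth $\cO_K$-scheme $X$
of relative dimension $r$ together with its two fibers
$$Y \xrightarrow{\;i\;} X \xleftarrow{\;j\;} X_K$$
and the log-structure $M_X = \cO_X \cap j_*\cO_{X_K}^*$. For a fixed
integer $v \geqslant 1$, let
$$E_n^q = i^*W_n\Omega_{(X,M_X)}^q/p^v$$
be the reduction of the absolute de~Rham-Witt complex of Hesselholt
and Madsen~\cite{hm2,hm3}.

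\begin{bigthm}\label{main}
For every $q \geqslant 0$, the rule
$\{a_1,\dots,a_q\} \mapsto d\log a_1 \dots d\log a_q$ gives a natural
exact sequence of pro-sheaves for the \'{e}tale topology on $Y$,
$$0 \to i^*R^qj_*\mu_{p^v}^{\otimes q} \to E_\pro^q
\xrightarrow{1-F} E_\pro^q \to 0.$$
\end{bigthm}

Under the hypothesis $\mu_{p^v} \subset K$, this is the main theorem of
Geisser and Hesselholt~\cite[Thm.~A]{gh}, who expected the hypothesis
to be unnecessary. For $v=1$, they construct explicit bases of $E_n^q$
and of the graded pieces of a filtration, starting from a rank
computation in~\cite{hm2} and a formula for polynomial extensions
in~\cite{hm3}. They solve the equation $F=1$ in these bases and compare
the answer with the calculation of vanishing cycles by Bloch and
Kato~\cite{bk}. To reach $v>1$, they use the calculation of the
topological theory $\operatorname{TR}$ in~\cite{hm2,hm3}.
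Morrow~\cite{morrow} has proved an analog over a perfectoid base by
means of integral $p$-adic Hodge theory, but we know of no other proof
of the theorem itself.

Like~\cite{gh}, we use the results of Bloch-Kato on vanishing cycles
and of Illusie~\cite{illusie} on the special fiber, and we compare the
two symbol maps
$$i^*R^qj_*\mu_{p^v}^{\otimes q} \xleftarrow{\;h\;}
\cS^q = (i^*M_X^{\operatorname{gp}})^{\otimes q}
\xrightarrow{d\log} E_n^q.$$
But we never determine the structure of $E_n^q$. Two observations make
this possible. The first is that on affine space $E_n^q$ is a coherent
sheaf on which the translations act. Such sheaves have no embedded
points and satisfy the descending chain condition, and Frobenius fixed
points are exact on towers of them. Generators of $E_n^q$, without any
knowledge of the relations, therefore suffice to show that all fixed
points are symbols. This is done in Sect.~\ref{drw}. The second is that
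the universal property of the de~Rham-Witt complex provides maps back
to Galois cohomology.

\begin{bigthm}\label{exp}
Let $L$ be a complete discretely valued field of characteristic $0$
and residue characteristic $p$, let $M_L = \cO_L \smallsetminus \{0\}$,
and let $t \in M_L$ satisfy $t^{p^n} \in p^{v+1}\cO_L$. There is a
homomorphism
$$W_n\Omega_{(\cO_L,M_L)}^q/p^v \to
H^{q+1}(L,\mu_{p^v}^{\otimes(q+1)})$$
that takes $d\log a_1 \dots d\log a_q$ to $\{1-t,a_1,\dots,a_q\}$, for
all $a_1,\dots,a_q \in L^*$.
\end{bigthm}

We prove this in Sect.~\ref{ah}. In Sect.~\ref{vanishing} we show that
multiplication by $\{1-t\}$ is injective for a suitable generic $t$, so
that the kernel of $d\log$ lies in the kernel of $h$. The hypothesis on
roots of unity is removed by Lemma~\ref{cyclotomic}, which a reader
interested only in the original statement may skip. The bases found
in~\cite{gh} and the application given there to algebraic $K$-theory
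are not treated here.

Several ingredients are borrowed. The filtration in
Sect.~\ref{filtration}, the congruence~(\ref{teichmuller}), and the
construction of the map in Thm.~\ref{main} by passage to the generic
point come from~\cite{gh}. The Steinberg relation is due to
Costeanu~\cite[Appendix~B]{gh}, and our appendix is a shortened form of
his proof. Thm.~\ref{exp} is in the spirit of Bloch's curves on
$K$-theory~\cite{bloch} and Kurihara's exponential
homomorphism~\cite{kurihara}. Its proof combines the operations on
additive zero-cycles used by R\"{u}lling~\cite{rulling} (see
also~\cite{km}) with the classical Artin-Hasse pairing on Witt vectors.
Detecting symbols by products with principal units is a method
of~\cite{bk}, and the model for Lemma~\ref{cyclotomic} is Kahn's
descent theorem~\cite[Thm.~1(1)]{kahn}. No result of~\cite{gh} is
assumed.

By a pro-sheaf we mean a tower of abelian sheaves with structure maps
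$R$, viewed in the pro-category. A complex of towers is thus exact if,
in each homology tower, every level receives the zero map from some
higher level. We write $1-F$ for the endomorphism of a tower $N$ given
by $R-F \colon N_{n+1} \to N_n$, and $N^{F=1}$ for its kernel.

\section{Frobenius fixed points}\label{drw}

\subsection{}\label{recollection}
A Witt complex over a log-$\Z_{(p)}$-algebra $(A,M)$ is a tower of
anticommutative differential graded rings $D_n^*$, with $D_0^*=0$,
equipped with ring maps $\lambda \colon W_n(A) \to D_n^0$, monoid maps
$d\log \colon M \to D_n^1$, graded ring maps
$F \colon D_{n+1}^* \to D_n^*$, and additive maps
$V \colon D_n^* \to D_{n+1}^*$. All of these commute with $R$, the map
$\lambda$ commutes with $F$ and $V$, and
\begin{gather}
FV = p, \qquad FdV = d, \qquad V(x \cdot Fy) = Vx \cdot y,
\label{axioms1}\\
d[m] = [m]\,d\log m, \qquad d\,d\log m = 0, \qquad
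F\,d\log m = d\log m, \label{axioms2}\\
Fd[a] = [a]^{p-1}d[a]. \label{axioms3}
\end{gather}
Here $m \in M$, $a \in A$, and $[-]$ is the image under $\lambda$ of the
Teichm\"{u}ller representative. These relations imply $Vd = pdV$. The
initial Witt complex is $W_\pro\Omega_{(A,M)}^*$. We use the following
foundational facts about it.

(W1) As a differential graded ring, $W_n\Omega_{(A,M)}^*$ is generated
by $W_n(A)$ and $d\log M$. The kernel of the restriction to
$W_1\Omega_{(A,M)}^*$ is the sum of the images of $V$ and $dV$. For an
$\mathbb{F}_p$-algebra with trivial log-structure, one obtains the
complex of~\cite{illusie}. See~\cite[Sect.~3.2]{hm2}
and~\cite[Thm.~A and Sect.~5]{hm3}.

(W2) If $A \to A'$ is an \'{e}tale map of smooth $\cO_K$-algebras, then
$W_n(A) \to W_n(A')$ is \'{e}tale, and its base-change along either $R$
or $F$ is $W_{n-1}(A) \to W_{n-1}(A')$. For the canonical
log-structures,
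$$W_n(A') \otimes_{W_n(A)} W_n\Omega_{(A,M_A)}^q \xrightarrow{\sim}
W_n\Omega_{(A',M_{A'})}^q.$$
See~\cite[Sect.~6 and Lemma~7.1.2]{hm3} and~\cite[Appendix]{lz}.

By a \emph{strict local ring} of $X$ we mean the strict henselization
$A$ of $X$ at a geometric point of $Y$. The corresponding stalk of
$E_n^q$ is $E_n^q(A) = W_n\Omega_{(A,M_A)}^q/p^v$, where
$M_A = A^* \cdot \pi^{\mathbb{N}_0}$. Every strict local ring of $X$ is
also a strict local ring of affine $r$-space over the strict
henselization of $\cO_K$. The vanishing of a given map of sheaves can
be tested on stalks, so in proving Thm.~\ref{main} we will be free to
replace $X$ by this affine space.

\subsection{}\label{homogeneous}
Until Prop.~\ref{fixed}, we assume that $k$ is algebraically closed and
that $X$ is the spectrum of $P = \cO_K[x_1,\dots,x_r]$. Since $[p]-p$
lies in the image of $V$ and $V(a)V(b) = pV(ab)$, we have
\begin{equation}\label{nilpotent}
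[\pi]^{2e} \in pW_n(P),
\end{equation}
and the kernel of $W_n(P)/p^v \to P/\pi$ is nilpotent. By (W2), the
sheaf $\cW_n = i^*W_n(\cO_X)/p^v$ is the \'{e}tale structure sheaf of
the resulting thickening of $Y$.

The ring $P/\pi$ is formally smooth over $\mathbb{F}_p$, so
$W_n(P)/p \to P/\pi$ has a section. This section is finite. Indeed, the
$s$th graded piece of the $V$-filtration of $W_n(P)/p$ is a quotient of
$P/p$, on which $W_n(P)$ acts through the $s$th power of Frobenius.
Thus $W_n(P)/p$ is of finite type over a perfect field. It follows that
$W_n(P)/p^v$ is noetherian and that its module of absolute
differentials is finitely generated. By (W1) and (W2), $E_n^q$ is a
coherent $\cW_n$-module. The map $F$ is finite modulo $p^v$, since it
lifts the Frobenius of $P/\pi$, so restriction of scalars along $F$
preserves coherence, as does restriction along $R$.

The group $\Gamma = \cO_K^r$ acts on $X$ by translation. We call a
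$\Gamma$-equivariant coherent $\cW_n$-module \emph{homogeneous}. A
\emph{homogeneous tower} is a sequence of homogeneous $\cW_n$-modules
$N_n$ with commuting equivariant maps $R,F \colon N_{n+1} \to N_n$ that
are semilinear for the ring maps of the same name. Homogeneous towers
form an abelian category, and $E_\pro^q$ is an example.

\begin{lemma}\label{generic}
A local section of a homogeneous module that vanishes at the generic
points is zero. Every descending chain of homogeneous submodules of a
homogeneous module is stationary.
\end{lemma}

\begin{proof}
The support of a homogeneous module is closed and invariant under
translation, so it is empty or equal to $Y$. Hence a homogeneous module
with zero generic stalk is zero. For the first statement, apply this to
the submodule of generically vanishing sections. The second follows
because the generic stalk has finite length.
\end{proof}

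\begin{lemma}\label{lang}
For every homogeneous tower $N$, the map $1-F$ is an epimorphism of
pro-sheaves. Consequently, $N \mapsto N^{F=1}$ is an exact functor from
homogeneous towers to pro-sheaves.
\end{lemma}

\begin{proof}
By Lemma~\ref{generic}, the images of $R^s \colon N_{n+s} \to N_n$
stabilize. The stable images form a homogeneous tower isomorphic to $N$
as a pro-sheaf, so we may assume that $R$ is surjective. We show that
$R-F$ is then surjective on the stalks at every strict local ring $A$.

Choose generators $y_1,\dots,y_l$ of the stalk of $N_{n+1}$. The
elements $Ry_1,\dots,Ry_l$ generate the stalk of $N_n$, and we let $c$
be a matrix that expresses $Fy_1,\dots,Fy_l$ in terms of them. It
suffices to show that the additive map
$$R - cF \colon W_{n+1}(A)^l \to W_n(A)^l$$
is surjective modulo $p$, and hence modulo $p^v$. As $FV=p$, its image
modulo $p$ contains the image of $V$. Modulo both $p$ and $V$, it
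becomes the map $a \mapsto a - \bar{c} \cdot (a_1^p,\dots,a_l^p)$ on
$(A/p)^l$. This is an \'{e}tale endomorphism of the group scheme
$\mathbb{G}_a^l$ over $A/p$. It is surjective because the fibers of
this group scheme are connected, and it is then surjective on points
because $A/p$ is strictly henselian. The last statement follows from
the snake lemma.
\end{proof}

\subsection{}\label{filtration}
Let $U^mE_n^*$ be the additive subsheaf generated by the local sections
$$V^s([\pi]^m\omega), \qquad dV^s([\pi]^m\omega)
\qquad (0 \leqslant s < n,\ \omega \in E_{n-s}^*).$$
We have $d[\pi]^m = m[\pi]^m d\log\pi$ and
\begin{equation}\label{products}
\begin{aligned}
\eta \cdot V^s\omega &= V^s(F^s\eta \cdot \omega), \\
(-1)^{\deg\eta}\,\eta \cdot dV^s\omega
&= dV^s(F^s\eta \cdot \omega) - V^s(F^sd\eta \cdot \omega).
\end{aligned}
\end{equation}
Together with the axioms, these formulas show that $U^m$ is a
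differential graded ideal stable under $R$, $F$, and $V$. They also
show that the generators of the first kind span the image of a linear
map from $\bigoplus_s F_*^sE_{n-s}^*$, and that the same holds for the
second kind modulo the first. So $U^mE_\pro^q$ is a homogeneous tower.
The filtration is descending, it begins with $U^0 = E_\pro^*$, and
$U^{2ev}=0$ by~(\ref{nilpotent}).

We next identify the first graded piece:
\begin{equation}\label{gr0}
\gr^0E_n^q \cong W_n\Omega_Y^q/p^v \oplus
(W_n\Omega_Y^{q-1}/p^v) \cdot d\log\pi.
\end{equation}
Adjoin to $W_\pro\Omega_Y^*/p^v$ an exterior generator $\xi$ of degree
one, and let $R$, $F$, $V$, and $d$ act on $\omega + \omega'\xi$ through
$\omega$ and $\omega'$. With
$d\log(u\pi^l) = [\bar{u}]^{-1}d[\bar{u}] + l\xi$, the result is a Witt
complex over $(i^*\cO_X,i^*M_X)$ in which $[\pi]=0$. It therefore
receives a map from $\gr^0E_\pro^*$. Conversely, $U^1$ contains
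$W_n(\pi\cO_X)$, so $\gr^0E_\pro^*$ is a Witt complex over $\cO_Y$. This
gives a map in the other direction with $\xi \mapsto d\log\pi$. The two
maps are inverse on the generators in (W1), which proves~(\ref{gr0}).
For $n=1$, we write
$$\tilde{\Omega}^* = E_1^*/\pi E_1^* =
\Omega_Y^* \oplus \Omega_Y^{*-1} \cdot d\log\pi.$$

Put $U^0\cS^q = \cS^q$, and for $m>0$ let $U^m\cS^q$ be generated by the
local sections $(1+\pi^ma) \otimes b_2 \otimes \dots \otimes b_q$ with
$a \in i^*\cO_X$.

\begin{lemma}\label{graded}
The map $d\log$ takes $U^m\cS^q$ into $U^mE_\pro^q$ and induces an
epimorphism of pro-sheaves $U^m\cS^q \to (\gr^mE_\pro^q)^{F=1}$.
\end{lemma}

\begin{proof}
Illusie proved that the pro-sheaf $W_\pro\Omega_Y^q$ has no
$p$-torsion, and that $1-F$ is an epimorphism of it whose kernel is the
image of $(\cO_Y^*)^{\otimes q}$ under
$d\log$~\cite[Cor.~I.3.5 and Thm.~I.5.7.2]{illusie}. By the first
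property, the second persists modulo $p^v$. In view of~(\ref{gr0}),
this settles the case $m=0$.

Let $m>0$ and $N = \gr^mE_\pro^q$. By~(\ref{products}), multiplication
by $[\pi]^m$ takes the images of $V$ and $dV$ into
$U^{pm} \subset U^{m+1}$. So by (W1), the class of $[\pi]^m\omega$ in
$\gr^m$ depends only on the image of $\omega$ in $\tilde{\Omega}^*$. In
particular, $pN=0$. Let $N' \subset N$ be the subtower spanned by the
classes $V^s([\pi]^m\omega)$. It is annihilated by $F$, since $FV=p$ and
$F[\pi]^m = [\pi]^{pm}$. Hence $N^{F=1} \to (N/N')^{F=1}$ is a
monomorphism, and it is enough to show that $U^m\cS^q$ maps into $U^m$
and onto $(N/N')^{F=1}$.

Define a homogeneous tower by
$$T_n = \bigoplus_{0<s<n} \tilde{\Omega}^{q-1},$$
where $\cW_n$ acts on the $s$th summand through $R^{n-s-1}F^s$, where
$R$ omits the last entry, and where $F$ omits the first. The map
$$\psi \colon T_n \to N_n/N_n', \qquad
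\psi(\omega_1,\dots,\omega_{n-1}) = \sum_{0<s<n} dV^s([\pi]^m\omega_s),$$
is equivariant, and it is linear by~(\ref{products}). Since
$d([\pi]^m\omega)$ lies in $N'$ and $FdV=d$, it is surjective and
commutes with $F$ as well as $R$. By Lemma~\ref{lang}, the diagonal
$\tilde{\Omega}^{q-1} = T^{F=1}$ maps onto $(N/N')^{F=1}$.

Every element of a strict local ring is a sum of units, so
$\tilde{\Omega}^{q-1}$ is additively generated by the forms $a\eta$ with
$\eta = d\log b_2 \dots d\log b_q$. Put $x = \pi^ma$. We have
\begin{equation}\label{teichmuller}
[1+x] \equiv 1 + \sum_{0 \leqslant s<n} V^s[x]
\quad \text{modulo } W_n(x^2\cO_X).
\end{equation}
Indeed, over the torsion-free ring $\Z[x]/(x^2)$, the $l$th ghost
component of each side is $1+p^lx$. It follows that
$$d\log(1+x) \cdot \eta \equiv [1+x]^{-1}
\sum_{0 \leqslant s<n} dV^s([\pi]^m[a]\eta)
\quad \text{modulo } U^{2m}.$$
This section lies in $U^m$. As $[1+x]$ acts trivially on $T_n$, its class
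in $N/N'$ is $\psi(a\eta,\dots,a\eta)$. The lemma follows.
\end{proof}

\begin{prop}\label{fixed}
For every $X$ as in the introduction, the sequence of pro-sheaves
$$\cS^q \xrightarrow{d\log} E_\pro^q \xrightarrow{1-F} E_\pro^q \to 0$$
is exact.
\end{prop}

\begin{proof}
By Sect.~\ref{recollection}, we may assume that $X$ is as in
Sect.~\ref{homogeneous}. Then $1-F$ is an epimorphism by
Lemma~\ref{lang}. By Lemma~\ref{graded}, $(U^m)^{F=1}$ is contained in
the sum of $(U^{m+1})^{F=1}$ and the image of $\cS^q$. Since the
filtration is finite, this image is all of $(E_\pro^q)^{F=1}$.
\end{proof}

\section{The Artin-Hasse exponential}\label{ah}

\subsection{}
In this section we prove Thm.~\ref{exp} by making a Witt complex out of
Galois cohomology. Let $\bar{L}$ be an algebraic closure of $L$, with
valuation ring $\bar{\cO}$ and Galois group $G$. For a discrete $G$-set
$\Sigma$, put
$$H^q(\Sigma) = H^q(G,\Z[\Sigma] \otimes \mu_{p^v}^{\otimes q})
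= \bigoplus_{s \in G \backslash \Sigma}
H^q(L(s),\mu_{p^v}^{\otimes q}),$$
where $L(s)$ is the fixed field of the stabilizer of $s$. We write
$\langle s \rangle$ for the basis elements of $\Z[\Sigma]$.

A $G$-map $f \colon \Sigma \to \Sigma'$ induces a map $f_*$, given by
corestriction on the summands. If the fibers of $f$ are finite, then
summation over the fibers induces a map $f^*$, given by restriction.
We write $\tr$ for $f_*$ when $\Sigma'$ is a point. A $G$-map
$u \colon \Sigma \to \bar{L}^*$ defines an operator $\{u\}$ of degree one
on $H^*(\Sigma)$, namely left multiplication on each summand by the
Kummer class of $u(s) \in L(s)^*$. The projection formula, and the fact
that corestriction of Kummer classes is the norm, give
\begin{equation}\label{projection}
\{u'\}f_* = f_*\{u' \circ f\}, \qquad f_*\{u\}f^* = \{N_fu\},
\end{equation}
where $(N_fu)(s')$ is the product of the $u(s)$ with $f(s)=s'$.

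Now let $S$ be the multiplicative monoid
$\bar{\cO} \smallsetminus \{0\}$. Since $\Z[S]$ is a commutative ring,
$C^* = H^*(S)$ is an anticommutative graded ring. Its product is the
cross product followed by $m_*$, where $m \colon S \times S \to S$ is the
multiplication. Let $\varphi \colon S \to S$ be the $p$th power map and
$\iota \colon S \to \bar{L}^*$ the inclusion, and define
$$F = \varphi_*, \qquad V = \varphi^*, \qquad d = \{\iota\}.$$
For $a \in M_L$, let $d\log a \in C^1$ be the Kummer class of $a$ in the
summand of $1 \in S$.

\begin{lemma}\label{convolution}
The ring $C^*$ is a differential graded ring, $F$ is a ring map, and
the relations~{\rm(\ref{axioms1})--(\ref{axioms3})} hold with
$[a] = \langle a \rangle$ for $a \in M_L$ and with $[0]=0$.
\end{lemma}

\begin{proof}
We have $dd=0$, since $2$ is invertible. The Leibniz rule follows
from~(\ref{projection}) and
$\{\iota \circ m\} = \{\iota \circ \pr_1\} + \{\iota \circ \pr_2\}$. The
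maps $F$ and $V$ are induced by
$$F\langle x \rangle = \langle x^p \rangle, \qquad
V\langle x \rangle = \sum_{y^p=x} \langle y \rangle.$$
The multiplicativity of $F$ and the relations $FV=p$ and
$V(a \cdot Fb) = Va \cdot b$ already hold in $\Z[S]$. Since $p$ is odd,
the product of the $p$th roots of $x$ is $x$, and so
$FdV = \{N_\varphi\iota\} = d$. The relations~(\ref{axioms2}) are
immediate from the definitions, and they imply~(\ref{axioms3}).
\end{proof}

The equivariant ring map $\Z[S] \to W(\bar{\cO})$ given by
$\langle x \rangle \mapsto [x]$ commutes with $F$ and $V$, as one sees on
ghost components. Taking invariants, we obtain ring maps
$$\theta_n \colon \Z[S]^G \to W_n(\cO_L)$$
compatible with $R$, $F$, and $V$. They are surjective, because
$\theta_n(V^s\langle a \rangle) = V^s[a]$.

\subsection{}
Recall the Artin-Hasse series
$$\AH(Z) = \exp\Big(\sum_{s \geqslant 0} Z^{p^s}/p^s\Big)
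= \prod_{p \,\nmid\, l}(1-Z^l)^{-\mu(l)/l}
\in 1 + Z + Z^2\Z_{(p)}[[Z]],$$
where $\mu(l)$ is the M\"{o}bius function. It defines a $G$-map from the
set $S_+$ of non-units in $S$ to $\bar{L}^*$. We put
$$\varepsilon = \tr \circ \{\AH\} \colon H^q(S_+) \to
H^{q+1}(L,\mu_{p^v}^{\otimes(q+1)}).$$
For $n \geqslant 0$, let $S_n \subset S_+$ be the set of those $z$ with
$z^{p^n} \in p^{v+1}\bar{\cO}$. Then $I_n = H^*(S_n)$ is a differential
graded ideal of $C^*$, and
\begin{equation}\label{ideals}
I_n \subset I_{n+1}, \qquad FI_{n+1} \subset I_n, \qquad
VI_n \subset I_{n+1}.
\end{equation}

\begin{lemma}\label{trace}
We have $\varepsilon d = 0$ and $\varepsilon V = \varepsilon$. If
$a \in \Z[S]^G$ and $\theta_n(a)=0$, then $\varepsilon(aI_n)=0$.
\end{lemma}

\begin{proof}
For every finite extension $L'$ of $L$, the elements of
$1+p^{v+1}\cO_{L'}$ are $p^v$th powers in $L'$, by the logarithm and
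exponential series. So for $z \in S_+$, a finite part of the product
formula for $\AH(z)$ has the same Kummer class over $L(z)$ as $\AH(z)$.
Since $l\{1-z^l,z\} = \{1-z^l,z^l\} = 0$, we find that $\{\AH(z),z\}=0$.
This proves $\varepsilon d = 0$.

The exponential formula gives
$\prod_{\zeta^p=1}\AH(\zeta Z) = \AH(Z^p)$, that is, $N_\varphi\AH = \AH$.
Hence $\varepsilon V = \tr\varphi_*\{\AH\}\varphi^* = \varepsilon$
by~(\ref{projection}).

Finally, for $a = \sum n_x\langle x \rangle$ in $\Z[S]^G$ and
$c \in I_n$, we have
$$\varepsilon(ac) = \tr(\{u_a\}c), \qquad
u_a(Z) = \prod_x \AH(xZ)^{n_x}.$$
To see this, we may assume by additivity that $a$ is the sum over one
orbit $\Sigma$. Then $a \times c = \pr_2^*c$ in $H^*(\Sigma \times S_n)$,
and the formula follows from~(\ref{projection}). The series $u_a$ has
coefficients in $\cO_L$ and equals $\exp(\sum_s w_sZ^{p^s}/p^s)$, where
$w_s = \sum n_xx^{p^s}$. The elements $w_0,\dots,w_{n-1}$ are the ghost
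components of $\theta_n(a)$. If they vanish, then $u_a \equiv 1$ modulo
$Z^{p^n}$. For every $z \in S_n$, the element $u_a(z)$ then lies in
$1+p^{v+1}\cO_{L(z)}$, and so $\{u_a\}c=0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{exp}]
Consider the graded ideals
$$J_n = \{\, a \in C^* \mid \varepsilon(aI_n)=0 \,\}.$$
For homogeneous $a \in C^*$ and $c \in H^*(S_+)$,
Lemmas~\ref{convolution} and~\ref{trace} give
$$\varepsilon(da \cdot c) = \pm\varepsilon(a \cdot dc), \quad
\varepsilon(Va \cdot c) = \varepsilon(a \cdot Fc), \quad
\varepsilon(Fa \cdot c) = \varepsilon(a \cdot Vc).$$
By~(\ref{ideals}), we therefore have $J_{n+1} \subset J_n$,
$dJ_n \subset J_n$, $VJ_n \subset J_{n+1}$, and $FJ_{n+1} \subset J_n$.
Put $D_n^* = C^*/J_n$. By Lemma~\ref{trace}, the map
$\Z[S]^G \to D_n^0$ factors through the surjection $\theta_n$. In
particular, $D_0^*=0$. The resulting ring maps
$\lambda \colon W_n(\cO_L) \to D_n^0$ commute with $R$, $F$, and $V$, and
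take $[a]$ to $\langle a \rangle$ for $a \in M_L$. So $D_\pro^*$ is a
Witt complex over $(\cO_L,M_L)$ by Lemma~\ref{convolution}.

The series $\AH(Z)-1$ is invertible under composition, so there is an
element $z \in \cO_L$ of the same valuation as $t$ with $\AH(z)=1-t$.
By hypothesis, $\langle z \rangle \in I_n$. The required map is the
canonical map $W_n\Omega_{(\cO_L,M_L)}^q/p^v \to D_n^q$ followed by
$a \mapsto \varepsilon(a \cdot \langle z \rangle)$.
\end{proof}

\section{Symbols and vanishing cycles}\label{vanishing}

\subsection{}
The arguments of this section take place on stalks, so we may assume
that $k$ is algebraically closed. For a strict local ring $A$ of $X$,
the stalk of $i^*R^qj_*\mu_{p^v}^{\otimes q}$ is
$$H_v^q(A) = H^q(A[1/p],\mu_{p^v}^{\otimes q}).$$
Let $U^mH_1^q(A)$ be the image of the stalk of $U^m\cS^q$, let
$\tilde{\Omega}^q(A)$ be the stalk of $\tilde{\Omega}^q$, and put
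$e' = pe/(p-1)$. We use the following results of Bloch and Kato.

(BK1) The group $H_v^q(A)$ is generated by
symbols~\cite[Thm.~1.4]{bk}. If $A$ is a discrete valuation ring, then
the symbol map $K_q^M(A[1/p])/p^v \to H_v^q(A)$ is an
isomorphism~\cite[Thm.~5.12]{bk}.

(BK2) We have $U^mH_1^q(A)=0$ for $m \geqslant e'$. For
$0 \leqslant m < e'$, there are injective homomorphisms
$\sigma_m \colon \gr^mH_1^q(A) \to \tilde{\Omega}^q(A)$ given by
\begin{align*}
\sigma_0\{b_1,\dots,b_q\} &= d\log b_1 \dots d\log b_q, \\
\sigma_m\{1+\pi^ma,b_2,\dots,b_q\}
&= (da + ma\,d\log\pi)\,d\log b_2 \dots d\log b_q \qquad (m>0).
\end{align*}

The second statement is~\cite[Cor.~1.4.1]{bk} in logarithmic notation.
For $0<m<e'$, that corollary identifies $\gr^m$ with $\Omega_Y^{q-1}$ if
$p \nmid m$, and with the quotient of
$\Omega_Y^{q-1} \oplus \Omega_Y^{q-2}$ by the closed forms if $p \mid m$.
In these terms, $\sigma_m$ takes $\omega$ to
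$d\omega + m\,d\log\pi \cdot \omega$ in the first case, and
$(\omega,\omega')$ to $d\omega + d\omega' \cdot d\log\pi$ in the second.
In the first case, the formula for symbols with an entry $\pi$ comes
from the relation $m\{1+\pi^ma,\pi\} = -\{1+\pi^ma,a\}$ for $a \in A^*$.

\subsection{}
Let $\varpi$ be a square root of $\pi$, let $T$ be a variable, and let
$A'$ be the strict henselization of $A[\varpi,T]$ at the prime ideal
$(\varpi)$. This discrete valuation ring is a strict local ring of a
smooth $\cO_K[\varpi]$-scheme. So (BK1) and (BK2) apply to it, with
$\varpi$ and $2e'$ in place of $\pi$ and $e'$. Put $t = \varpi T$.

\begin{prop}\label{detect}
If $\mu_{p^v} \subset K$, then the map
$H_v^q(A) \to H_v^{q+1}(A')$ that takes $y$ to $\{1-t\} \cdot y$ is
injective.
\end{prop}

\begin{proof}
Suppose first that $v=1$. We claim that the map takes $U^m$ into
$U^{2m+1}$ and that, for $m<e'$ and $y \in U^m$,
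\begin{equation}\label{leading}
\sigma_{2m+1}(\{1-t\} \cdot y) = -T\,d\log t \cdot \sigma_m(y).
\end{equation}
Here $2m+1<2e'$, because $\mu_p \subset K$ makes $e'$ an integer. For
$m=0$, the claim is the formula for $\sigma_1$. For $m>0$, put
$x = \pi^ma$. The Steinberg relations for $t$ and $t(1+x)$ give
$$\{1-t,1+x\} = -\Big\{1-\frac{tx}{1-t},\ t(1+x)\Big\}.$$
The right-hand side lies in $U^{2m+1}$, and for $m<e'$ its image under
$\sigma_{2m+1}$ is
$$\big(d(aT) + (2m+1)aT\,d\log\varpi\big)\,d\log t
= -T\,d\log t \cdot (da + ma\,d\log\pi).$$
Appending the entries $b_2,\dots,b_q$ proves the claim.

Let $x_1,\dots,x_r$ be \'{e}tale coordinates on $X$. Then
$\tilde{\Omega}^*(A)$ is the exterior algebra over $A/\pi$ on
$dx_1,\dots,dx_r$ and $d\log\pi$. Likewise, $\tilde{\Omega}^*(A')$ is the
exterior algebra over the field $A'/\varpi \supset A/\pi$ on the same
elements and $d\log t$. So the right-hand side of~(\ref{leading}) is
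non-zero whenever $\sigma_m(y)$ is. By (BK2), the case $v=1$ follows.

Since $\mu_{p^v} \subset K$, (BK1) shows that reduction of coefficients
from $\Z/p^v$ to $\Z/p^{v-1}$ is surjective in every degree, whatever
the twist. The coefficient sequence therefore gives short exact
sequences
$$0 \to H_1^q(A) \to H_v^q(A) \to H_{v-1}^q(A) \to 0,$$
and similarly for $A'$. Multiplication by $\{1-t\}$ is a map between
these sequences, so the proposition follows by induction on $v$.
\end{proof}

The next lemma is needed only if $\mu_{p^v} \not\subset K$. Let
$K_1 = K(\mu_{p^v})$, and let $A_1 = A \otimes_{\cO_K} \cO_{K_1}$. This
is a strict local ring of $X \otimes_{\cO_K} \cO_{K_1}$.

\begin{lemma}\label{cyclotomic}
The restriction map $H_v^q(A) \to H_v^q(A_1)$ is injective.
\end{lemma}

\begin{proof}
We may assume that $q>0$. The group
$\Delta = \operatorname{Gal}(K_1/K)$ is cyclic, say of order $l$. Let a
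generator $\gamma$ act on $\mu_{p^v}$ by the integer $c$. We can arrange
that $c^l-1$ has $p$-adic valuation exactly $v$. If $p \nmid l$, replace
$c$ by $c+p^v$ if necessary. If $p \mid l$, it is automatic, since $p$ is
odd and $c^{l/p}$ is congruent to $1$ modulo $p$ but not modulo $p^v$.
Then $\Z_p[\Delta]/(\gamma-c) \cong \mu_{p^v}$. With
$Q = \Q_p/\Z_p(q-1)$, we obtain an exact sequence of \'{e}tale sheaves on
the spectrum of $A[1/p]$,
$$0 \to \mu_{p^v}^{\otimes q} \to \Z_p[\Delta] \otimes Q
\xrightarrow{\gamma-c} \Z_p[\Delta] \otimes Q \to 0.$$
The middle term is the direct image of $Q$ from $A_1[1/p]$. Its
cohomology in degree $q-1$ is $\operatorname{colim}_wH_w^{q-1}(A_1)$,
which is divisible by (BK1). Since $\gamma-c$ divides $p^v$ in
$\Z_p[\Delta]$, it acts surjectively on this group. Hence
$H_v^q(A) \to H^q(A_1[1/p],Q)$ is injective. By adjunction, this map
factors through the restriction map.
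\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
The symbol map $h$ is surjective by (BK1). In view of
Prop.~\ref{fixed}, it suffices to show that $h$ and
$d\log \colon \cS^q \to E_n^q$ have the same kernel for all large $n$. We
show this whenever $p^n \geqslant 2(v+1)e_1$, where $e_1$ is the absolute
ramification index of $K_1$. Let $y$ be an element of the stalk of
$\cS^q$ at a strict local ring $A$.

Suppose that $h(y)=0$, and let $A_\eta$ be the strict henselization of
$A$ at $(\pi)$. By (BK1), the image of $y$ in $K_q^M(A_\eta[1/p])/p^v$
vanishes. By the Steinberg relation, Prop.~\ref{steinberg}, so does its
image in $E_n^q(A_\eta)$. But $E_n^q(A) \to E_n^q(A_\eta)$ is injective
by Lemma~\ref{generic}, and hence $d\log y = 0$.

Conversely, suppose that $d\log y = 0$ in $E_n^q(A)$. By
Lemma~\ref{cyclotomic}, we may assume that $K=K_1$. Let $L$ be the
quotient field of the completion of $A'$. It has the same Galois
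cohomology as $A'[1/p]$, since $A'$ is henselian. In $L$, the elements
$t$ and $p$ have valuations $1$ and $2e_1$, so Thm.~\ref{exp} applies
and shows that $\{1-t\} \cdot h(y) = 0$. Therefore $h(y)=0$ by
Prop.~\ref{detect}.
\end{proof}

\appendix

\section{The Steinberg relation}

\subsection{}
We prove the case of Costeanu's result~\cite[Appendix~B]{gh} that was
used above.

\begin{prop}\label{steinberg}
Let $A$ be a discrete valuation ring of residue characteristic $p$, let
$M = A \smallsetminus \{0\}$, and let $x \neq 0,1$ be an element of the
quotient field. Then $d\log(1-x) \cdot d\log x = 0$ in
$W_n\Omega_{(A,M)}^2$.
\end{prop}

\begin{proof}
Since $2$ is invertible, $d\log(-1)$ and $(d\log x)^2$ vanish. Replacing
$x$ by $1/x$ or by $1-x$ therefore only changes the sign of the
product. So we may assume that $x \in A$ and $1-x \in A^*$, and we must
show that $d[1-x] \cdot d\log x = 0$. For $s \geqslant 1$, put
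$$f_s(Z) = p^{-s}\big((1-Z)^{p^s} - (1-Z^p)^{p^{s-1}}\big).$$

We claim that $f_s(Z) = Zg_s'(Z)$ with $g_s \in \Z_{(p)}[Z]$. This says
that, for $0 < l \leqslant p^s$, the coefficient of $Z^l$ in $p^sf_s$
lies in $p^sl\,\Z_{(p)}$. For $p \nmid l$, it holds because $p^s$ divides
$\binom{p^s}{l}$. For $p \mid l$, the coefficient is, up to sign,
$$\binom{p^s}{l} - \binom{p^{s-1}}{l/p} = \binom{p^{s-1}}{l/p}
\Big(\prod_{0<b<l,\ p \,\nmid\, b}\frac{p^s-b}{b} - 1\Big).$$
The factors indexed by $b$ and $l-b$ are distinct, and their product is
$$1 + \frac{p^s(p^s-l)}{b(l-b)} \in 1 + p^sl\,\Z_{(p)}.$$
This proves the claim. Now
$$[1-x] = 1 - [x] + \sum_{0<s<n}V^s(f_s([x])),$$
since over $\Z_{(p)}[x]$ the ghost components of the right-hand side
telescope to those of the left-hand side. As $d[x] \cdot d\log x = 0$
and $Vd=pdV$, we conclude that
\[
d[1-x] \cdot d\log x = \sum_{0<s<n}dV^s(f_s([x])\,d\log x)
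= \sum_{0<s<n}dV^sd(g_s([x])) = 0. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{bloch}
S.~Bloch, \emph{Algebraic $K$-theory and crystalline cohomology},
Publ. Math. IH\'{E}S \textbf{47} (1977), 187--268.

\bibitem{bk}
S.~Bloch and K.~Kato, \emph{$p$-adic \'{e}tale cohomology},
Publ. Math. IH\'{E}S \textbf{63} (1986), 107--152.

\bibitem{gh}
T.~Geisser and L.~Hesselholt, \emph{The de~Rham-Witt complex and
$p$-adic vanishing cycles}, with an appendix by V.~Costeanu,
J. Amer. Math. Soc. \textbf{19} (2006), 1--36; arXiv:math/0312497.

\bibitem{hm2}
L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of local fields},
Ann. of Math. \textbf{158} (2003), 1--113.

\bibitem{hm3}
L.~Hesselholt and I.~Madsen, \emph{On the de~Rham-Witt complex in mixed
characteristic}, Ann. Sci. \'{E}cole Norm. Sup. \textbf{37} (2004),
1--43.

\bibitem{illusie}
L.~Illusie, \emph{Complexe de de~Rham-Witt et cohomologie cristalline},
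Ann. Sci. \'{E}cole Norm. Sup. \textbf{12} (1979), 501--661.

\bibitem{kahn}
B.~Kahn, \emph{Deux th\'{e}or\`{e}mes de comparaison en cohomologie
\'{e}tale; applications}, Duke Math. J. \textbf{69} (1993), 137--165.

\bibitem{km}
J.~Koizumi and H.~Miyazaki, \emph{A motivic construction of the
de~Rham-Witt complex}, arXiv:2301.05846.

\bibitem{kurihara}
M.~Kurihara, \emph{The exponential homomorphisms for the Milnor
$K$-groups and an explicit reciprocity law}, J. Reine Angew. Math.
\textbf{498} (1998), 201--221.

\bibitem{lz}
A.~Langer and T.~Zink, \emph{De~Rham-Witt cohomology for a proper and
smooth morphism}, J. Inst. Math. Jussieu \textbf{3} (2004), 231--314.

\bibitem{morrow}
M.~Morrow, \emph{$p$-adic vanishing cycles as Frobenius-fixed points},
arXiv:1802.03317.

\bibitem{rulling}
K.~R\"{u}lling, \emph{The generalized de~Rham-Witt complex over a field
is a complex of zero-cycles}, J. Algebraic Geom. \textbf{16} (2007),
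109--169.

\end{thebibliography}

\end{document}
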